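# A short elementary proof of fiber connectivity for almost toric systems without vertical tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelayo, Ratiu and Vũ Ngọc proved that a proper almost toric system on a connected symplectic four-manifold has connected fibers if its bifurcation diagram has no vertical tangencies and its image lies in a cone. They also described the image. We give a short, self-contained proof. It uses neither Eliasson's normal form nor gradient flows, and one limiting argument handles all singular fibers at once. The cone hypothesis turns out to be unnecessary.

## 1. Introduction

### The theorem

Let $(M,\omega)$ be a connected symplectic four-manifold. An *integrable system* is a smooth map $F=(J,H):M\to\mathbb R^2$ such that $\{J,H\}=0$ and $dF$ has rank two almost everywhere. It is *almost toric* if every critical point $p$ is non-degenerate and has no hyperbolic component. This is the following condition on second derivatives, where $X_f$ denotes the Hamiltonian vector field of $f$.

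- **Rank one.** Let $f_1,f_2$ be independent linear combinations of $J,H$ with $d_pf_2=0$. Then the Hessian of $f_2$ is definite on the plane $\ker d_pf_1/\mathbb R X_{f_1}(p)$.
- **Rank zero.** In suitable linear symplectic coordinates on $T_pM$, the Hessians of $J$ and $H$ span one of the two spaces
$$\langle x_1^2+\xi_1^2,\ x_2^2+\xi_2^2\rangle\quad\text{(elliptic)},\qquad \langle x_1\xi_1+x_2\xi_2,\ x_1\xi_2-x_2\xi_1\rangle\quad\text{(focus-focus)}.$$

Let $\Sigma_F$ be the set of critical values. For proper $F$ this is the bifurcation set. As in [PRV, Definition 4.4], it has a *vertical tangency* if there is a smooth immersion $\iota:[0,1]\to\Sigma_F$ with $\iota'(0)$ vertical. We count the empty set as connected.

**Theorem.** *Let $F=(J,H):M\to\mathbb R^2$ be a proper almost toric system such that $\Sigma_F$ has no vertical tangency. Then:*

**(a)** *The fibers of $F$ and of $J$ are connected.*

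**(b)** *The functions $H^-(x)=\inf_{J^{-1}(x)}H$ and $H^+(x)=\sup_{J^{-1}(x)}H$ are continuous from $J(M)$ to $[-\infty,\infty]$. The image of $F$ is contractible and equals*
$$\{(x,y)\in J(M)\times\mathbb R:\ H^-(x)\le y\le H^+(x)\}.$$

**(c)** *$\Sigma_F=\partial F(M)\sqcup\mathcal F$, where $\mathcal F$ is a locally finite subset of $\mathbb R^2$ consisting of rank zero critical values in the interior of $F(M)$.*

### Previous results

Atiyah [A] proved fiber connectivity for Hamiltonian torus actions, and Vũ Ngọc [V] proved it for semitoric systems. Sepe and Tolman [ST] reproved the latter result and extended it to higher dimensions. All these arguments need a torus action.

Pelayo, Ratiu and Vũ Ngọc [PRV, Theorems 1, 2, 4, 5] proved the theorem above when $M$ is compact or the image lies in a proper convex cone. Their statements allow a preliminary diffeomorphism of the image, which we treat in Section 5. Their proof rests on Eliasson's normal form [E] and has three parts:

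1. Gradient flows and stable manifolds show that the fibers of $J$, and then the regular fibers of $F$, are connected.
2. A case analysis excludes arcs of critical values inside the image and overlaps between the images of local models. Hence the regular values are locally connected near every critical value.
3. A topological lemma uses this to pass from regular to singular fibers.

Recently Si [Si] obtained three related criteria that need no cone, using the normal form and Morse–Kirwan theory. They assume either that the arcs of critical values can be straightened, or that these arcs lie on the boundary of an image of prescribed shape. In the theorem above, the position of these arcs is part of the conclusion. I know of no earlier proof of the no-vertical-tangency criterion other than the one in [PRV].

### What is new

We keep Atiyah's scheme, also used in [PRV], of studying $J$ and the restrictions of $H$ to its levels. The simplification comes from carrying a slightly stronger property through the argument: *two points lie in a connected set over the segment joining their images*. This property passes to limits (Lemma 1), with three consequences.

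- Parts 2 and 3 above are replaced by a limit from regular levels of $J$. Statement (c) becomes a consequence of connectivity instead of a step towards it.
- We never need to know what a singular fiber looks like. The Morse lemma therefore replaces Eliasson's theorem.
- The same limit shows that the space of components of the levels of $J$ is Hausdorff. This replaces both the gradient flow and the properness of $J$, so the cone is not needed.

Preimages of segments were used for momentum maps by Knop [K]. Passing to the space of components of fibers is the idea behind the local-to-global principle of Condevaux, Dazord and Molino [CDM]; see also [BK]. For proper functions, Lemma 2 below is known from that principle, and its connectivity statement is in [A] and [PRV].

None of these results is used here. Beyond calculus and point-set topology, we use only:

- the flow-box theorem and the Morse lemma with a parameter;
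- Sard's theorem and the classification of one-manifolds [M];
- Whitney's result [W] that a smooth even function of $r$ is a smooth function of $r^2$.

## 2. Two topological lemmas

Let $X$ be a manifold and let $\Phi:X\to\mathbb R^k$ be continuous. Call $p,q\in X$ **$\Phi$-linked** if they lie in a connected subset of $\Phi^{-1}([\Phi(p),\Phi(q)])$, where the brackets denote the straight segment. When $\Phi(p)=\Phi(q)$, this says that $p$ and $q$ lie in the same component of a fiber.

**Lemma 1.** *Suppose $\Phi$ is proper. If $p_n\to p$, $q_n\to q$, and $p_n,q_n$ are $\Phi$-linked for every $n$, then $p,q$ are $\Phi$-linked.*

*Proof.* Let $N_\varepsilon$ be the closed $\varepsilon$-neighborhood of $[\Phi(p),\Phi(q)]$. The compact set $\Phi^{-1}(N_\varepsilon)$ contains connected neighborhoods of $p$ and of $q$. For large $n$ these contain $p_n$ and $q_n$. Since $N_\varepsilon$ is convex, $\Phi^{-1}(N_\varepsilon)$ then also contains a connected set through $p_n$ and $q_n$.

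So $p$ and $q$ lie in one component $K_\varepsilon$ of $\Phi^{-1}(N_\varepsilon)$. The sets $K_\varepsilon$ are compact, connected and nested, so their intersection is connected. It contains $p$ and $q$ and lies over the segment. ∎

Call a smooth function $f:X\to\mathbb R$ **tame** if around each critical point there are coordinates $(u,v,w)\in\mathbb R^a\times\mathbb R^b\times\mathbb R^d$ in which
$$f=\text{const}+|u|^2-|v|^2,\qquad a\ne1,\quad b\ne1,\quad a+b>0 .$$

If $f$ is tame, every point has an open neighborhood $U$, called a **box**, such that $f|_U$ has connected fibers and is an open map onto an open or half-open interval. At a regular point, take a cube in which $f$ is a coordinate. At a critical point, take a product of three balls and check the two properties as follows.

- A fiber is the continuous image of the product of a segment of pairs $(|u|^2,|v|^2)$, the spheres $S^{a-1}$ and $S^{b-1}$, and a ball. (Omit a sphere if $a$ or $b$ is zero.) This product is connected because $a,b\neq1$.
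- Openness could fail only at a local extremum. One occurs only if $ab=0$, and its value is then the endpoint of $f(U)$.

A **leaf** of $f$ is a component of a fiber. It is **regular** if it lies over a regular value.

**Lemma 2.** *Let $f$ be a tame function on a connected manifold $X$. Assume:*

> $(*)$ *If $p_n\to p$, $q_n\to q$, and $p_n,q_n$ lie on a common regular leaf for each $n$, then $p,q$ lie on a common leaf.*

*Then $f:X\to f(X)$ is open, and the preimage of every point or interval is connected.*

*Proof.* Let $\pi:X\to Y$ be the quotient map onto the space of leaves, and write $f=\bar f\circ\pi$.

*The map $\pi$ is open.* Let $W\subset X$ be open, let $S=\pi^{-1}(\pi(W))$, and let $S^\circ$ be the interior of $S$. For a box $U$, consider $U\cap f^{-1}(f(U\cap S^\circ))$. This set is open because $f:U\to f(U)$ is open. It lies in $S$ because $f|_U$ has connected fibers. So it lies in $S^\circ$.

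Thus each fiber of $f|_U$ either lies in $S^\circ$ or misses it. Hence $S^\circ$ meets every leaf in an open and closed subset, and so is a union of leaves. Since it contains $W$, it equals $S$, and $\pi(W)$ is open.

It follows that, for each box $U$, the map $\bar f$ sends the open set $\pi(U)$ homeomorphically onto the interval $f(U)$.

*The space $Y$ is Hausdorff.* Suppose $\pi(p)$ and $\pi(q)$ have no disjoint neighborhoods. For any open sets $V\ni p$ and $W\ni q$, the open set $\pi(V)\cap\pi(W)$ is nonempty. Its image under $\bar f$ contains an open interval, so by Sard's theorem some regular leaf meets both $V$ and $W$. Shrinking $V$ and $W$ and applying $(*)$ gives $\pi(p)=\pi(q)$.

So $Y$ is a connected, second countable one-manifold, possibly with boundary. It is therefore a circle or an interval. The function $\bar f$ is locally injective. This excludes the circle (consider a maximum), and on an interval it forces strict monotonicity.

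Hence $\bar f$ is a homeomorphism onto $f(X)$, so $f:X\to f(X)$ is open and has connected fibers. Finally, let $I$ be an interval. A partition of $f^{-1}(I)$ into two nonempty relatively open sets would descend to such a partition of the interval $I\cap f(X)$, which is impossible. ∎

## 3. The local input

This section contains all the symplectic geometry in the proof of the theorem.

**Lemma 3.** *Let $F=(J,H)$ be almost toric, and suppose $\Sigma_F$ has no vertical tangency.*

1. *Near a rank one point there are coordinates $(s,\theta,z)\in\mathbb R\times\mathbb R\times\mathbb R^2$ in which $J=s$ and $H=\varphi(s)\pm|z|^2$, with $\varphi$ smooth.*
2. *Every rank zero point is a non-degenerate critical point of $J$ of index $0$, $2$ or $4$.*

*Consequently $J$ is tame, and so is the restriction of $H$ to any regular leaf of $J$.*

*Proof.* (1) Let $p$ have rank one. Put $(f_1,f_2)=(J,H)$ if $d_pJ\ne0$, and $(f_1,f_2)=(H,J)$ otherwise. The flow-box theorem gives coordinates $(s,\theta,z)$ with $f_1=s$ and $X_{f_1}=\partial_\theta$. Then $f_2$ is independent of $\theta$, and as a function of $z$ it has a non-degenerate extremum at $p$. By the Morse lemma with parameter $s$, we may assume
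$$f_1=s,\qquad f_2=\varphi(s)\pm|z|^2. \tag{1}$$
The critical set $\{z=0\}$ maps onto a smooth arc in $\Sigma_F$ whose tangent line at $F(p)$ is the image of $d_pF$. This line is not vertical, so $d_pJ\neq0$ and $f_1=J$.

(2) At a focus-focus point put $u=x_1+ix_2$ and $v=\xi_1+i\xi_2$. For some complex $c\ne0$, the Hessian of $J$ is
$$4\operatorname{Re}(c\bar uv)=|u+cv|^2-|u-cv|^2,$$
which has signature $(2,2)$.

At an elliptic point $p$ put $z_j=x_j+i\xi_j$. The Hessian of $J$ is $a|z_1|^2+b|z_2|^2$, and we must show $ab\ne0$. Suppose, say, that $a=0$. We produce a vertical tangency. (It could be read off from the elliptic normal form; the following argument avoids that theorem.)

Assume $F(p)=0$. Replacing $(J,H)$ by $(\alpha J,\beta H+\gamma J)$ with $\alpha\beta\ne0$ preserves vertical lines. After such a change, the Morse lemma gives coordinates, unchanged to first order, in which
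$$H=|z|^2,\qquad J=|z_2|^2+O(|z|^3).$$
For small real $r$, let $m(r)$ be the minimum of $J$ on the sphere $|z|=|r|$. By Lagrange multipliers, $(m(r),r^2)\in\Sigma_F$. We claim that $m$ is smooth and $m(r)=O(|r|^3)$.

Let $r\neq0$. Since $m(r)\le J(r,0)=O(|r|^3)$, every minimizer has $|z_2|^2=O(|r|^3)$. The flow of $X_H=\pm2iz+O(|z|^2)$ preserves the set of minimizers, and on that set it turns $\arg z_1$ at the rate $\pm2+O(|r|)$. So some minimizer has $z_1/r>0$. Therefore
$$m(r)=r^2\min_{w\in\mathbb C,\ |w|\le1/2}G(r,w),\qquad G(r,w)=r^{-2}J\big(r\sqrt{1-|w|^2},\,rw\big).$$
By Taylor's formula, $G$ extends smoothly across $r=0$, with $G(0,w)=|w|^2$. For small $r$ it is strictly convex in $w$. By the implicit function theorem, its minimum point $w(r)$ is smooth in $r$, with $w(0)=0$. This proves the claim.

Since $m$ is even, $m(r)=\mu(r^2)$ with $\mu$ smooth [W], and the claim gives $\mu'(0)=0$. So $t\mapsto(\mu(t),t)$, for small $t\ge0$, is an arc in $\Sigma_F$ with vertical initial tangent. This is a contradiction.

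Finally, by (1) the critical points of $J$ all have rank zero, so $J$ is tame by (2) and the Morse lemma. The critical points of $H$ on a regular leaf of $J$ have rank one, so this restriction is tame by (1). ∎

## 4. Proof of the theorem

### (a) Connectivity

**Step 1: two points of a regular leaf $L$ of $J$ are $F$-linked.** The function $H|_L$ is tame by Lemma 3. It is proper because $F$ is, so it satisfies $(*)$ by Lemma 1. By Lemma 2, it is open onto its image, and $L\cap H^{-1}(I)$ is connected for every interval $I$. This proves Step 1.

**Step 2: $J$ has connected fibers and is open onto its image.** Let $p_n\to p$ and $q_n\to q$, with $p_n,q_n$ on a common regular leaf of $J$. By Step 1 and Lemma 1, $p$ and $q$ are $F$-linked. The segment $[F(p),F(q)]$ lies on a vertical line, so $p$ and $q$ lie on a common leaf of $J$. Thus $J$ satisfies $(*)$, and Lemma 2 applies.

**Step 3: $F$ has connected fibers.** Let $F(p)=F(q)$. By Sard's theorem, choose regular values $x_n\in J(M)$ of $J$ tending to $J(p)$. By Step 2, each $J^{-1}(x_n)$ is a single leaf, and we can choose $p_n,q_n\in J^{-1}(x_n)$ with $p_n\to p$ and $q_n\to q$. By Step 1 and Lemma 1, $p$ and $q$ are $F$-linked. That is, they lie in the same component of their fiber. ∎

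### (b) The image

The set $B=F(M)$ is closed because $F$ is proper. Its vertical slices $H(J^{-1}(x))$ are connected by Step 2. This gives the formula for $B$.

For real $y$, the sets $\{H^+>y\}=J(\{H>y\})$ and $\{H^-<y\}=J(\{H<y\})$ are open in $J(M)$, again by Step 2. Hence so are
$$\{H^+<y\}=\{H^-<y\}\cap\{x:(x,y)\notin B\},$$
$$\{H^->y\}=\{H^+>y\}\cap\{x:(x,y)\notin B\}.$$
Thus $H^\pm$ are continuous. The map
$$(x,y)\mapsto\big(x,\ \max\{H^-(x),\min\{y,H^+(x)\}\}\big)$$
retracts the convex set $J(M)\times\mathbb R$ onto $B$, so $B$ is contractible. ∎

### (c) The bifurcation set

Regular points map into the interior of $B$, and $B$ is closed. So $\partial B\subset\Sigma_F$.

Let $p$ have rank one, and use the coordinates of Lemma 3(1). For each regular value $s$ of $J$ near $J(p)$, the number $\varphi(s)$ is a local extreme value of $H$ on the leaf $J^{-1}(s)$. By Step 1 this function is open onto an interval, so the extremum is global and $(s,\varphi(s))\in\partial B$. Letting $s\to J(p)$ gives $F(p)\in\partial B$.

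Thus all critical points over the interior of $B$ have rank zero. By Lemma 3(2), the rank zero points form a closed discrete set. Its image under the proper map $F$ is locally finite. ∎

## 5. The statements in [PRV]

### Changing coordinates on the image

In [PRV, Theorems 1, 2, 4, 5] the hypotheses concern $g(\Sigma_F)$ and $g(F(M))$, where $g:F(M)\to\mathbb R^2$ is a diffeomorphism onto its image. This means that $g$ and its inverse extend smoothly near each point. The proof there uses that $g\circ F$ is proper [PRV, proof of Proposition 4.9], or equivalently that $g(F(M))$ is closed. This is automatic for compact $M$, and we adopt the same convention in general.

Regular points are dense in $M$, so the interior of $F(M)$ is dense in $F(M)$. By the chain rule and continuity, the local extensions of $g$ have invertible derivative at every point of $F(M)$. Hence $g\circ F$ is almost toric, it has the same fibers and ranks as $F$, and $\Sigma_{g\circ F}=g(\Sigma_F)$. Moreover, $g$ matches the interiors and the boundaries of the two images.

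Applying our theorem to $g\circ F$ gives all four statements. The set $\mathcal F$ is countable, and it is finite if $M$ is compact. The cone only serves to bound the vertical slices, so that $H^\pm$ are finite and attained.

**Remark.** Properness of $g\circ F$ is left implicit in the non-compact statements of [PRV], and is assumed explicitly in [Si]. The statements are false without it.

Let $h_1,h_2$ be the height functions on $N=S^2\times S^2$, and put $\nu=(h_1+h_2)+i(h_1-h_2)$. The image of $\nu$ is a square centered at $0$ with sides of slope $\pm1$. The manifold
$$M=\{(n,w)\in N\times\mathbb C^*:\ w^2=\nu(n)\}$$
is a connected double cover of $N\setminus\nu^{-1}(0)$. With the pulled-back symplectic form, $F=1/\nu$ is a proper almost toric system on $M$. For suitable $c$, the map $g(\zeta)=c+1/\zeta$ sends $F(M)$ to a punctured square inside the cone, and sends $\Sigma_F$ to its four sides. Yet every nonempty fiber of $F$ has two components.

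### Images that are discs

Since the cone is no longer needed, the remaining connectivity result of [PRV] follows too.

**Corollary.** *Let $F$ be a proper almost toric system on a connected $M$. Suppose that $B=F(M)$ is a simply connected topological surface, possibly with boundary, and that all rank one critical values lie in $\partial B$. Then $F$ has connected fibers.*

*Proof.* Rank zero points are isolated, being non-degenerate critical points of a generic linear combination of $J$ and $H$. In their complement, the rank one points form a closed submanifold of codimension two. This follows from formula (1), which did not use the tangency hypothesis. So the regular points form a connected dense set.

Let $\Omega$ be the interior of $B$. The set $F^{-1}(\Omega)$ contains the regular points, so it is also connected and dense. Since $\Omega$ is a simply connected plane domain, there is a diffeomorphism $\psi:\Omega\to\mathbb R^2$. The system $\psi\circ F$ on $F^{-1}(\Omega)$ is proper and almost toric. It has only countably many critical values, hence no tangencies. By the theorem, the fibers over $\Omega$ are connected. As $F$ is a closed map, so is the preimage of every connected subset of $\Omega$.

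For $c\in\partial B$, take a decreasing basis of bounded, relatively open half-disc neighborhoods $V_n$ of $c$ in $B$. The closure of $F^{-1}(V_n\cap\Omega)$ is compact and connected, and by density it contains $F^{-1}(V_n)$. The intersection of these nested sets is $F^{-1}(c)$, which is therefore connected. ∎

In [PRV, Theorem 3], the image is homeomorphic to a closed disc and has finitely many interior critical values. Rank one critical values come in arcs by (1), so none is interior and the corollary applies. The corollary also contains [Si, Theorem 2], where the image is closed and convex.
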